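# A transfer map approach to affine quantum symmetric pairs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fan, Lai, Li, Luo and Wang realized eight affine quantum symmetric pairs, together with their canonical bases, on partial flag varieties of affine type $C$. We give a short proof of their main theorems, for all four kinds of flags at once. Our tool is a transfer map which depends on a parameter $z$ and is positive with respect to canonical bases. The image of a monomial does not involve $z$, and this forces aperiodicity. The multiplicities in a monomial can only decrease as the dimension grows, and this forces the canonical basis to stabilize.

## 1. Introduction

### 1.1. Background

Beilinson, Lusztig and MacPherson [BLM90] built quantum $\mathfrak{gl}_n$ from convolution algebras on flag varieties by letting the ambient dimension grow. In affine type $A$ the Chevalley generators generate only a subalgebra. Using the geometry of cyclic quivers, Lusztig [Lu99] proved that this subalgebra is spanned by the canonical basis elements of aperiodic matrices. He related different dimensions by transfer maps [Lu00]. Their effect on canonical bases was determined by Schiffmann and Vasserot [SV00] with crystal bases, and by McGerty [Mc12] with an inner product.

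Flags of type $B/C$ lead to coideal subalgebras [BKLW18, LW15, FL15], and affine type $C$ was settled in [FLLLW]. That proof deduces aperiodicity from Lusztig's theorem and stabilizes canonical bases by McGerty's method. It rests on multiplication formulas for divided powers, and three of its four types need additional work. The sequels [FLLLW2, FL17] approach part of the theory through more general multiplication formulas. The recent positivity theorems of Fang and He [FH26] concern modified quantum groups rather than their coideal subalgebras.

### 1.2. The goal

We reprove the six main theorems of [FLLLW] in each of the types $\jmath\jmath,\jmath\imath,\imath\jmath,\imath\imath$. Let $\mathbf U_d\subset\mathbf S_d$ be the Lusztig algebra and the Schur algebra. Let $\mathbf U^{\mathfrak c}$ and $\dot{\mathbf U}^{\mathfrak c}$ be the limit algebras of the $\mathbf U_d$, and let $\dot{\mathbf K}^{\mathfrak c}$ be the stabilization algebra of the $\mathbf S_d$. All are defined below.

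**Theorem A** (Theorem 5.2). *The canonical basis elements $\{A\}$ of $\mathbf S_d$ with $A$ aperiodic form a basis of $\mathbf U_d$. So do certain monomials $\zeta_A=[A]+$ lower terms.*

**Theorem B** (Theorem 5.3). *The algebra $\mathbf U^{\mathfrak c}$ is a coideal subalgebra of $\mathbf U(\widehat{\mathfrak{sl}}_n)$, and the two form a quantum symmetric pair.*

**Theorem C** (Theorems 6.2 and 7.2). *The algebra $\dot{\mathbf U}^{\mathfrak c}$ has a canonical basis. Its structure constants for multiplication and comultiplication lie in $\mathbb N[v,v^{-1}]$, and its pairings lie in $\mathbb N[[v^{-1}]]$.*

**Theorems D, E, F** (Theorem 7.3). *The algebra $\dot{\mathbf K}^{\mathfrak c}$ has standard, monomial and stably canonical bases. It maps onto $\mathbf S_d$, sending stably canonical basis elements to canonical basis elements or zero. With its type $A$ counterpart it forms an idempotented quantum symmetric pair. The algebras of different types and ranks are related by subquotients that respect the stably canonical bases.*

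### 1.3. An overview

The comultiplication $\Delta$ is positive on canonical bases, and $\Delta\{A\}$ contains $\{A'\}\otimes\{A''\}$ whenever $A$ splits into $A'$ and $A''$. Apply the sign character to the second factor, but send the rotation of the extended affine Weyl group to a variable $z$. This gives a positive map $\phi_z$ which fixes the Chevalley generators. If $A$ is periodic, then $\phi_z\{A\}$ involves $z$, so $\{A\}$ cannot occur in a monomial. At $z=1$, positivity shows that the multiplicities in a monomial are nonincreasing in $d$, so they stabilize.

These two arguments replace Lusztig's aperiodicity theorem and McGerty's method, and we have not found them in the literature. The only multiplication formula we need counts lines in a vector space.

The other ingredients have earlier sources. The map $\Delta$ goes back to Grojnowski and Lusztig [Lu00]. Braden's theorem [Br03] was used for positivity of comultiplications and transfer maps in [LW15, FL15, FLLLW], and triangularity of $\Delta$ in type $A$ appears in [SV00, §4]. Our monomials are those of [BLM90, FLLLW]. Passing to a higher rank is an idea of [FS14, FLLLW]. For positivity of the form on a single Schur algebra see [Mc12, CLW20].

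Besides Braden's theorem we use the standard theory of affine Schubert varieties. Three type $A$ results are quoted only to identify geometric objects with algebraic ones, in Theorems 5.3, 6.2 and 7.3. No result of [FLLLW] is used.

### 1.4. The organization

Section 2 sets up the four types. Section 3 constructs monomials and Section 4 the comultiplication. Section 5 proves Theorems A and B, and Section 6 constructs the canonical basis of Theorem C. Section 7 treats the bilinear form and $\dot{\mathbf K}^{\mathfrak c}$.

Notation: $\mathbb N=\{0,1,2,\dots\}$ and $\mathcal A=\mathbb Z[v,v^{-1}]$.

## 2. Lattice chains and Schur algebras

In this section we fix a common notation for the four types and recall standard facts.

### 2.1. Affine flag varieties of type $C$

Fix $n\ge2$, and let $I$ be $\mathbb Z$ or $\frac12+\mathbb Z$. Elements of $I$ are *indices*, and elements of $I+\frac12$ are *nodes*. An index or node $a$ is *fixed* if $2a\in n\mathbb Z$. Put $\kappa_a=1$ if $a$ is fixed, and $\kappa_a=0$ otherwise. The four types are as follows.

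| | $n$ even | $n$ odd |
|---|---|---|
| $I=\mathbb Z$ | $\jmath\jmath$ | $\jmath\imath$ |
| $I=\frac12+\mathbb Z$ | $\imath\imath$ | $\imath\jmath$ |

Let $q$ be odd, $\mathfrak o=\mathbb F_q[[\varepsilon]]$, and let $V$ be a symplectic space of dimension $2d$ over $\mathbb F_q((\varepsilon))$. A *chain* is a family of lattices indexed by the nodes, with
$$L_x\subset L_{x+1},\qquad \varepsilon L_x=L_{x-n},\qquad L_x^{\#}=L_{-x},$$
where $\#$ denotes the dual lattice. Its weight is $\lambda_i=\dim L_{i+\frac12}/L_{i-\frac12}$. It lies in
$$\Lambda=\{\lambda\in\mathbb Z^I\mid \lambda_i=\lambda_{-i}=\lambda_{i+n},\ \lambda_i\text{ even for fixed }i\}.$$

Let $\widetilde\Xi$ consist of the row-finite integer $I\times I$ matrices with $a_{ij}=a_{-i,-j}=a_{i+n,j+n}$, with diagonal in $\Lambda$, and with nonnegative entries off the diagonal. Let $\Xi_d$ consist of those $A\geq0$ whose entries sum to $2d$ over $n$ consecutive rows. (In [FLLLW], $1$ is added to the fixed diagonal entries.) Write $\mathrm{co}\,A$ for the column sums. We identify $\nu\in\Lambda$ with a diagonal matrix, and an even integer with a constant weight. A matrix is *aperiodic* if for each $m\ne0$ some entry $a_{i,i+m}$ vanishes.

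A symplectic basis of $V$ gives a set $\Sigma$ of vectors $\varepsilon^mw$, with $w$ in the basis. It has an involution $s\mapsto s^*$, where $(s,s^*)=\pm\varepsilon^{-1}$. A function $i:\Sigma\to I$ with $i(\varepsilon s)=i(s)-n$ and $i(s^*)=-i(s)$ defines a chain, in which $L_x$ is spanned by the $s$ with $i(s)<x$.

### 2.2. Standard and canonical bases

We use the following facts from Bruhat–Tits and Kazhdan–Lusztig theory; see [IM65, H99, KL80, Lu97, CLW20].

**(a)** Any two chains $L,\tilde L$ are defined by functions $i,j$ on a common $\Sigma$. The matrix $a_{kl}=\#\{s\mid i(s)=k,\ j(s)=l\}$ gives a bijection from the $\mathrm{Sp}(V)$-orbits of pairs onto $\Xi_d$.

**(b)** For given $L$, the chains $\tilde L$ with matrix $A$ form an orbit $Y_A$ of the connected stabilizer of $L$. It has connected stabilizers and is paved by affine spaces. Its dimension $d_A$ is a number of affine roots, namely the number of pairs $(s,t)$ with
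$$i(s)\ge i(t),\qquad j(s)<j(t),$$
counted modulo $(s,t)\sim(\varepsilon s,\varepsilon t)\sim(t^*,s^*)$.

**(c)** The characteristic functions $\xi_A$ of the orbits convolve with structure constants polynomial in $q=v^2$. This defines the $\mathbb Q(v)$-algebra $\mathbf S_d$, with standard basis $[A]=v^{-d_A}\xi_A$. For diagonal matrices we write $1_\lambda$.

**(d)** Write $B\le A$ if $Y_B\subset\overline{Y_A}$. "Lower terms" refers to this order. The intersection complex of $\overline{Y_A}$ gives the canonical basis element
$$\{A\}\in[A]+\sum_{B<A}v^{-1}\mathbb N[v^{-1}]\,[B].$$
The bar involution is a ring automorphism which inverts $v$ and fixes every $\{A\}$. The structure constants of the canonical basis lie in $\mathbb N[v,v^{-1}]$.

The numbers $r_{xy}(A)=\dim L_x/(L_x\cap\tilde L_y)=\sum_{i<x,\,j>y}a_{ij}$ determine $A$. They are monotone for $\le$, and so is
$$h(A)=\sum_{i\bmod n}\sum_j|i-j|\,a_{ij}=\sum_{x\bmod n}\dim\,(L_x+\tilde L_x)/(L_x\cap\tilde L_x).$$
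The function $h$ satisfies the triangle inequality. Only finitely many matrices have given column sums and bounded $h$.

Adding the same chain to $L$ and $\tilde L$ as an orthogonal summand shows that $B\le A$ implies $B+\nu\le A+\nu$ for $\nu\ge0$. On $\widetilde\Xi$, write $B\preceq A$ if $B+\nu\le A+\nu$ for all large $\nu$. Each $A$ has finitely many predecessors.

### 2.3. The Lusztig algebra

Let $\lambda$ be the weight of $L$. For a node $x$, let $\mathbf e_x$ take the value $v^{1-\lambda_{x+1/2}-\kappa_x}$ on the pairs with $L_y=\tilde L_y$ for all $y\not\equiv\pm x \pmod n$ and

- $L_x\subset\tilde L_x$ of codimension $1$, if $x$ is not fixed;
- $\dim L_x/(L_x\cap\tilde L_x)\le1$, if $x$ is fixed.

It vanishes elsewhere. Put $\mathbf k_x=\sum_\lambda v^{\lambda_{x+1/2}-\lambda_{x-1/2}}1_\lambda$. These are the generators $\mathbf e,\mathbf f,\mathbf t,\mathbf k$ of [FLLLW], up to constant powers of $v$ in $\mathbf k$.

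Each $\mathbf e_x1_\mu$ is a canonical basis element or zero. Indeed, for $x$ not fixed, its support is a projective space. For $x$ fixed and $a=\lambda_{x+1/2}$, the support is smooth away from $L$. Near $L$ it is the cone $\mathbb A^a/\{\pm1\}$ of symmetric matrices of rank at most one, which is rationally smooth.

The *Lusztig algebra* $\mathbf U_d$ is generated by the $\mathbf e_x$ and $\mathbf k_x^{\pm1}$. A *word* is a product of elements $\mathbf e_x$. Since the $\mathbf k_x$ separate weights, $\mathbf U_d$ is spanned by the elements $M1_\mu$ with $M$ a word. By (d), these have bar-invariant coefficients in $\mathbb N[v,v^{-1}]$ on the canonical basis.

### 2.4. Type $A$ and inflation

Dropping the duality condition gives the Schur algebra $\mathbf S^{\mathfrak a}_d$ of a $d$-dimensional space. It contains $\mathbf K_x$, defined like $\mathbf k_x$, and elements $\mathbf E_x,\mathbf F_x$. These take the values $v^{1-\lambda_{x+1/2}}$ and $v^{1-\lambda_{x-1/2}}$ on the pairs that differ only at the nodes $\equiv x$, with $L_x\subset\tilde L_x$ and $L_x\supset\tilde L_x$ of codimension one, respectively.

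Our arguments also apply in type $A$, on omitting everything that involves $s^*$, $-x$ or $\kappa$. Matrices are then no longer centrosymmetric, so Section 3 is applied first above the diagonal and then, reflected, below it.

Setting $L^{\mathrm{new}}_{2x\pm1/2}=L_x$ turns a chain of any type into a chain of type $\jmath\jmath$ and period $2n$. We call this *inflation*. It embeds $\mathbf S_d$ in a larger Schur algebra and preserves both bases. On matrices it inserts zero rows and columns, so **inflated matrices are aperiodic**.

## 3. Monomials

We obtain leading terms of products by counting dimensions.

**Lemma 3.1.** *Let $L,L',\tilde L$ be defined by functions $i,i',j$ on $\Sigma$. Let $G,A',A$ be the matrices of $(L,L')$, $(L',\tilde L)$, $(L,\tilde L)$. Suppose that*
$$i(s)\ge i(t),\ j(s)\ge j(t)\ \Longrightarrow\ i'(s)\ge i'(t),$$
*and that the same holds with all three inequalities strict. Then*
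$$([G]+\text{lower terms})\,([A']+\text{lower terms})=[A]+\text{lower terms}.$$

*Proof.* By the hypotheses, the pairs counted by $d_A$ are the disjoint union of those counted by $d_G$ and those counted by $d_{A'}$. So the irreducible convolution variety of $\overline{Y_G}$ and $\overline{Y_{A'}}$ has dimension $d_A$. Its image contains $Y_A$ and hence equals $\overline{Y_A}$.

Every orbit above $Y_A$ has full dimension, so there is only one. The fibre over $\tilde L$ is then a finite orbit of a connected group, so it is the single point $L'$. ∎

**Lemma 3.2.** *Let $A$ be the matrix of $(i,j)$. Choose $u_k\in I\cup\{\infty\}$ with $u_k>k$ and $u_{k+n}=u_k+n$, such that $a_{k+1,l}=0$ whenever $u_k<l<u_{k+1}$. Put $\eta(s)=1$ and $\eta(s^*)=-1$ when $j(s)\ge u_{i(s)}$, and put $\eta=0$ on all other vectors. Then $i'=i+\eta$ satisfies the hypotheses of Lemma 3.1.*

*Proof.* Note that $i'(s)$ lies between $i(s)$ and $j(s)$. Let $i(s)\ge i(t)$ and $j(s)\ge j(t)$. There is nothing to prove if $\eta(s)\ge\eta(t)$. Otherwise, by the symmetry $(s,t)\mapsto(t^*,s^*)$, we may assume $\eta(t)=1>\eta(s)$.

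Put $k=i(t)$. Then $j(s)\ge u_k>k$, and $i(s)>k$ because $\eta(s)\neq1$. Hence $i'(s)\ge k+1=i'(t)$.

In the strict case $j(s)>u_k$, so $j(s)\ge k+2$. Also $i(s)\ge k+2$, since $i(s)=k+1$ would force $j(s)\ge u_{k+1}$ and $\eta(s)=1$. Hence $i'(s)\ge k+2$. ∎

In Lemma 3.2 the matrix $G$ is tridiagonal, and $h(A')<h(A)$ unless $\eta=0$. Replacing $A$ by $A+\nu$ replaces $G,A'$ by $G+\nu,A'+\nu$.

Call $G$ *elementary* if, modulo translation, its only nonzero entry above the diagonal is one entry $g_{k,k+1}$.

**Proposition 3.3.** *For aperiodic $A\in\Xi_d$ there are elementary matrices $G_1,G_2,\dots$ and a word $M_A$ with*
$$\zeta_A:=\{G_1\}\{G_2\}\cdots1_{\mathrm{co}\,A}=[A]+\text{lower terms},$$
$$M_A1_{\mathrm{co}\,A}=c_A[A]+\text{lower terms},\qquad c_A\ne0.$$
*The word $M_A$ depends only on the off-diagonal part of $A$. In type $\jmath\jmath$ the same is true of $c_A$, which is a product of quantum factorials.*

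*Proof.* First let $G$ be elementary, with $g_{k,k+1}=R$, and put $x=-k-\frac12$. By the triangle inequality, on the support of $\mathbf e_x^R1_{\mathrm{co}\,G}$ we have $r_{-x,-x}\le R$ and $r_{yy}=0$ for $y\not\equiv-x$. The support is irreducible, and it contains $Y_G$, as one sees by moving $R$ vectors one at a time. So the leading term is a nonzero multiple of $[G]$.

If $x$ is not fixed, the support is just $Y_G$. The coefficient is then the number of complete flags in $\mathbb F_q^R$, up to a power of $v$. Being bar-invariant, it is the quantum factorial of $R$. Thus $\{G\}$ is a divided power in this case.

Now we induct on $h(A)$, the diagonal case being trivial. Let $m>0$ be maximal such that the $m$-th diagonal is nonzero. By aperiodicity there is $k$ with $a_{k,k+m}\ne0=a_{k+1,k+1+m}$. Let $u_k\ge k+1$ be minimal such that $a_{k+1,l}=0$ for all $l>u_k$. Then $u_k\le k+m$. Put $u_l=\infty$ for $l\not\equiv k$. Lemma 3.2 applies, $G$ is elementary, and $h(A')<h(A)$.

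It remains to see that $A'$ is aperiodic. Consider the $p$-th diagonal, $p>0$. If $k+p\ge u_k$, then $a'_{k,k+p}=0$. Otherwise this diagonal can change only at $(k+1,u_k)$, where the entry was already nonzero by minimality. Negative diagonals are mirror images of positive ones. Lemma 3.1 completes the induction. ∎

Terms lower than an inflated matrix have the same row and column sums, so they are inflated too. Induction on $\le$ gives the following.

**Corollary 3.4.** *After inflation, every $[A]$ is a linear combination of elements $M1_\mu$, with only quantum factorials as denominators.*

## 4. The comultiplication

We define the comultiplication, compute it on generators, and prove the positivity statement on which the paper rests.

### 4.1. A raw comultiplication

Write $V=V''\oplus V'\oplus W$, where $V''$ and $W$ are dual isotropic subspaces of dimension $d''$ and $V'=(V''\oplus W)^\perp$ has dimension $2d'$. For a chain $L$ put $\mathrm{gr}\,L=(L',L'')$, where $L''=L\cap V''$ and $L'$ is the projection of $L\cap V''^\perp$ to $V'$.

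Call $L$ *split* if it is the sum of its intersections with the three summands. Let $N$ be the unipotent radical of the stabilizer of $V''$. By the Iwasawa decomposition, each fibre of $\mathrm{gr}$ is one $N$-orbit and contains exactly one split chain. So we identify split chains with pairs $(L',L'')$. Two split chains whose components have matrices $A',A''$ have the matrix
$$A'\oplus A''=(a'_{ij}+a''_{ij}+a''_{-i,-j}).$$

Define
$$\widetilde\Delta(f)(\mathrm{gr}\,L,\,y)=\sum_{\mathrm{gr}\,\tilde L=y}f(L,\tilde L).$$
This is well defined by $N$-invariance. It is multiplicative, as one sees by grouping the middle chains of a convolution according to their $\mathrm{gr}$.

**Lemma 4.1.** *Put $a=\lambda''_{x+1/2}$, $b=\lambda'_{x+1/2}$ and $c=\lambda''_{-x-1/2}$, where $(\lambda',\lambda'')$ is the weight of the first argument. Then*
$$\widetilde\Delta(\mathbf e_x)=v^{a-c}\,\mathbf e_x\otimes1+v^{-b-c-\kappa_x}\,1\otimes\mathbf E_x+v^{a+b+\kappa_x}\,1\otimes\mathbf F_{-x}.$$

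*Proof.* Take $L$ split, so that $L_{x+1}/L_x=Q''\oplus Q'\oplus Q^W$, with dimensions $a,b,c$. A chain $\tilde L\neq L$ in the support of $\mathbf e_x$ gives a line $\ell=(L_x+\tilde L_x)/L_x$. There are three cases: (i) $\ell\subset Q''$; (ii) $\ell\subset Q''\oplus Q'$ but $\ell\not\subset Q''$; (iii) the remaining lines.

If $x$ is not fixed, $\ell$ determines $\tilde L$. In the three cases $L''_x$ grows, $L'_x$ grows, or $L''_{-x}$ shrinks. The fibres of $\mathrm{gr}$ have $1$, $q^a$ and $q^{a+b}$ points.

If $x$ is fixed, each $\ell$ comes from $q$ lattices, obtained by adjoining $w+\gamma u$ with $\gamma\in\mathbb F_q$ to a hyperplane of $L_x$. Here $w$ lifts a generator of $\ell$, and $u\in L_x$ pairs nontrivially with $w$ in $L_{x+1}/L_{x-1}$.

- In (i), take $w\in V''$ and $u\in W$. For $\gamma=0$, $L''_x$ grows. For $\gamma\ne0$ we have $\mathrm{gr}\,\tilde L=\mathrm{gr}\,L$. Counting $L$ itself, there are $q^a$ points over $\mathrm{gr}\,L$.
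- In (ii), take $w\in V''\oplus V'$ and $u\in V'$. Only $L'_x$ changes, and the fibres have $q^a$ points.
- In (iii), take $u\in V''$. Only $L''_x$ changes, by shrinking, and the fibres have $q^{a+b+1}$ points.

Inserting the normalizing powers of $v$ gives the formula. ∎

The map $\widetilde\Delta$ commutes with inflation. By Corollary 3.4 and Lemma 4.1, the values of $\widetilde\Delta(\xi_A)$ are therefore rational functions of $\sqrt q$. They are integers for every odd $q$, so they are polynomials in $q$. Thus we have a homomorphism $\widetilde\Delta:\mathbf S_d\to\mathbf S_{d'}\otimes\mathbf S^{\mathfrak a}_{d''}$.

### 4.2. The comultiplication $\Delta$

For a pair of chains put
$$\delta_x=\dim\tilde L_x/(L_x\cap\tilde L_x)-\dim L_x/(L_x\cap\tilde L_x).$$
This is locally constant, and additive when pairs are composed. The two weights differ by $\delta_{i+1/2}-\delta_{i-1/2}$ at $i$. Let $\bar\lambda$ be their mean. For a pair in $V'$ and a pair in $V''$ define
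$$\tau=\sum_{x\bmod n}\Big(\delta''_x\big(\bar\lambda'_{x+\frac12}+\bar\lambda''_{-x-\frac12}+\tfrac12\kappa_x+\tfrac12\kappa_{x+\frac12}\big)-\delta'_x\,\bar\lambda''_{x-\frac12}\Big).$$
This is the integral along a segment of a $1$-form in the variables $\delta',\delta''$, with affine-linear coefficients. The differential of that form is
$$\sum_x\Big((d\delta'_{x+1}-d\delta'_x+d\delta''_{-x}-d\delta''_{-x-1})\wedge d\delta''_x-(d\delta''_x-d\delta''_{x-1})\wedge d\delta'_x\Big)=0,$$
so $\tau$ is additive under composition. On the three terms of Lemma 4.1 it takes the values
$$c-\lambda''_{x-\frac12},\qquad b+c+\kappa_x,\qquad-\lambda'_{x-\frac12}-\lambda''_{x-\frac12}-\kappa_{x-\frac12}.$$
Every $(\delta',\delta'')$ is a sum of such steps, so $\tau$ is an integer.

Hence $\Delta=v^\tau\widetilde\Delta$ is a homomorphism. With $\sigma_x=\kappa_x-\kappa_{x-1/2}$ it satisfies
$$\begin{aligned}\Delta(\mathbf e_x)&=\mathbf e_x\otimes\mathbf K_x+1\otimes\mathbf E_x+v^{\sigma_x}\mathbf k_x\otimes\mathbf K_x\mathbf F_{-x},\\ \Delta(\mathbf k_x)&=\mathbf k_x\otimes\mathbf K_x\mathbf K_{-x}^{-1}.\end{aligned}\tag{4.1}$$
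This is the comultiplication of [FLLLW]. In type $A$ the same computation gives
$$\Delta\mathbf E_x=\mathbf E_x\otimes\mathbf K_x+1\otimes\mathbf E_x,\qquad \Delta\mathbf F_x=\mathbf F_x\otimes1+\mathbf K_x^{-1}\otimes\mathbf F_x.$$

Inflation does not change $\tau$, because it sets $\delta_{2x\pm1/2}=\delta_x$ and inserts weight zero at $2x$. The identity
$$(\Delta\otimes1)\Delta=(1\otimes\Delta)\Delta\tag{4.2}$$
holds on generators by (4.1). By Corollary 3.4 it holds on all of $\mathbf S_d$.

### 4.3. Positivity

We use Braden's theorem [Br03, Theorem 8] in the following form. Let $\mathbb G_m$ act on a smooth projective variety $X$ over $\mathbb F_q$. Let $g:X^+\to X$ be the disjoint union of the attracting sets, and let $\pi:X^+\to X^{\mathbb G_m}$ be the limit map. Then $\pi_!g^*$ takes equivariant pure complexes to pure complexes of the same weight.

**Proposition 4.2.** *The coefficient of $\{A'\}\otimes\{A''\}$ in $\Delta\{A\}$ lies in $\mathbb N[v,v^{-1}]$. It is zero unless $A'\oplus A''\le A$, and it is nonzero if $A'\oplus A''=A$.*

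*Proof.* Since $\tau$ is constant on orbit closures, we may work with $\widetilde\Delta$. Fix a split $L$, and let $\mathbb G_m$ act with weights $1,0,-1$ on $V'',V',W$. It preserves $\overline{Y_A}$, which embeds equivariantly in a product of Grassmannians. The fixed chains are the split ones, and $\mathrm{gr}$ is the limit map. So $v^{d_A}\widetilde\Delta\{A\}(\mathrm{gr}\,L,\cdot)$ is the trace function of $\pi_!g^*\mathrm{IC}(\overline{Y_A})$.

This complex is pure of weight $0$, and equivariant for the stabilizer of $\mathrm{gr}\,L$. By [BBD82, §5.3–5.4], its trace function is a combination of those of the complexes $\mathrm{IC}(\overline{Y_{A'}}\times\overline{Y_{A''}})$. Each coefficient has the form $\sum_j(-1)^j\mathrm{Tr}(\mathrm{Fr},H^j)$, with $H^j$ pure of weight $j$. Over all finite extensions of $\mathbb F_q$, it is given by a single polynomial in the order of the field.

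The functions $m\mapsto\alpha^m$ are linearly independent, and eigenvalues for different $j$ have different absolute values. Hence $H^j=0$ for odd $j$, and the polynomial is $\sum_j\dim H^j\,q^{j/2}$. This proves positivity. The second claim follows because $\overline{Y_A}$ contains the limits of its points.

Suppose that $A'\oplus A''=A$. At $y\in Y_{A'}\times Y_{A''}$, the sum defining $\widetilde\Delta\{A\}$ has nonnegative terms, and the term $\tilde L=y$ is positive. So some $\{B'\}\otimes\{B''\}$ occurs with $A'\le B'$, $A''\le B''$ and $B'\oplus B''\le A$. Each $r_{xy}$ of a split pair is the sum of three monotone terms, one for each summand of $V$. None of these terms can increase, so $(B',B'')=(A',A'')$. ∎

## 5. Lusztig algebras and the coideal subalgebra

We introduce the parameter $z$ and prove Theorems A and B.

### 5.1. A transfer map with a parameter

Let $\Pi_m$ be the type $A$ matrix with ones at all $(i,i+m)$ and zeros elsewhere.

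**Lemma 5.1.** *There is a homomorphism $\chi:\mathbf S^{\mathfrak a}_n\to\mathbb Q(v)[z^{\pm1}]$ which sends $\{\Pi_m\}$ to $z^m$ and kills all other canonical basis elements.*

*Proof.* Let $\omega=(\dots,1,1,\dots)$. Then $H=1_\omega\mathbf S^{\mathfrak a}_n1_\omega$ is the extended affine Hecke algebra, and the $\Pi_m$ are its elements of length zero. Define $\chi$ on $H$ by $T_s\mapsto-1$ and $\{\Pi_m\}\mapsto z^m$. Let it vanish on the other weight components.

The character $\chi$ kills the ideal of $H$ generated by the $1+T_s$. This ideal contains each Kazhdan–Lusztig element of positive length. It also contains each product that passes through a weight $\lambda\ne\omega$. Indeed, some $\lambda_i\ge2$, so a function pulled back from chains of weight $\lambda$ is constant along the lines of some type $s$. Hence $\chi$ is multiplicative on $\mathbf S^{\mathfrak a}_n$. ∎

Put $\phi_z=(1\otimes\chi)\Delta:\mathbf S_{d+n}\to\mathbf S_d[z^{\pm1}]$. From now on $[A]$, $\{A\}$ and $1_\lambda$ denote zero in a Schur algebra if the label has a negative entry. We have $\chi(\mathbf E_x)=\chi(\mathbf F_x)=0$ and $\chi(\mathbf K_x)=1$. So (4.1) gives, for every word $M$,
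$$\phi_z(M1_\mu)=M1_{\mu-2}.\tag{5.1}$$
By Proposition 4.2, $\phi_z\{A\}$ has coefficients in $\mathbb N[v^{\pm1},z^{\pm1}]$, and
$$z^m\{A-\Pi_m-\Pi_{-m}\}\ \text{ occurs in }\ \phi_z\{A\}\ \text{ whenever }\ A-\Pi_m-\Pi_{-m}\ge0.\tag{5.2}$$

### 5.2. Monomial and canonical bases of $\mathbf U_d$

**Theorem 5.2.** *The $\{A\}$ with $A\in\Xi_d$ aperiodic form a basis of $\mathbf U_d$, and so do the $\zeta_A$.*

*Proof.* Suppose that $\{A\}$ occurs in $M1_\mu$ and $A$ is not aperiodic. For some $m\neq0$ the diagonals $\pm m$ have no zero entry. By (5.2), $z^m$ occurs in $\phi_z\{A\}$. All coefficients are nonnegative, so $z^m$ occurs in $\phi_z(M1_\mu)$. This contradicts (5.1).

Hence $\mathbf U_d$ lies in the span of the aperiodic $\{A\}$. For aperiodic $A$, the element $M_A1_{\mathrm{co}\,A}$ is then $c_A\{A\}$ plus lower aperiodic terms, so $\{A\}\in\mathbf U_d$ by induction. Elementary matrices are aperiodic, so $\zeta_A\in\mathbf U_d$. The $\zeta_A$ are unitriangular with respect to the $\{A\}$. ∎

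### 5.3. The coideal subalgebra

The transfer map $\phi=\phi_1$ makes the $\mathbf U_d$ a projective system. Let $\mathbf U^{\mathfrak c}$ be the subalgebra of its limit generated by the $\mathbf e_x$ and $\mathbf k_x^{\pm1}$.

Let $\mathbf U(\widehat{\mathfrak{sl}}_n)$ be the quantum affine algebra of level zero. Lusztig [Lu00, §3] proved that the map $\mathbf U(\widehat{\mathfrak{sl}}_n)\to\prod_d\mathbf S^{\mathfrak a}_d$ given by the Chevalley generators is injective.

**Theorem 5.3.** *There is an embedding $\jmath:\mathbf U^{\mathfrak c}\to\mathbf U(\widehat{\mathfrak{sl}}_n)$ with*
$$\jmath(\mathbf e_x)=\mathbf E_x+v^{\sigma_x}\mathbf K_x\mathbf F_{-x}+\kappa_x\mathbf K_x,\qquad\jmath(\mathbf k_x)=\mathbf K_x\mathbf K_{-x}^{-1}.$$
*Its image is a right coideal, with comultiplication (4.1). It is the coideal subalgebra of a quantum symmetric pair for the involution $x\mapsto-x$.*

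*Proof.* In $\mathbf S_0=\mathbb Q(v)$ we have $\mathbf e_x=\kappa_x$ and $\mathbf k_x=1$. So for $d'=0$, the map $\Delta$ is a homomorphism $\jmath:\mathbf S_d\to\mathbf S^{\mathfrak a}_d$ given by the stated formulas.

Let $f\neq0$, and let $A$ be maximal such that $\{A\}$ occurs in $f$. Since the fixed diagonal entries are even, we can write $A=0\oplus A''$. By Proposition 4.2, $\{A''\}$ occurs in $\jmath\{A\}$ and in the image of no other term of $f$. Thus $\jmath$ is injective. Taking the product over $d$ and applying Lusztig's theorem gives the embedding.

Applying the comultiplication of $\mathbf U(\widehat{\mathfrak{sl}}_n)$ to the displayed elements gives (4.1), so the image is a coideal. After the substitution $\mathbf E\leftrightarrow\mathbf F$, $\mathbf K\leftrightarrow\mathbf K^{-1}$, these elements are the generators in Kolb's definition [Ko14, §5], with no black nodes. His conditions on the parameters hold, because $\sigma_x=0$ unless $x$ and $-x$ are equal or adjacent modulo $n$, and two distinct fixed nodes have Cartan integer $0$ or $-2$. ∎

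## 6. The canonical basis of $\dot{\mathbf U}^{\mathfrak c}$

We show that positivity alone stabilizes the canonical bases.

For a word $M$ and $\mu\in\Lambda$, the sequence $(M1_{\mu+2p})_p$ lies in the projective limit by (5.1). Its terms in all other $\mathbf U_d$ are taken to be zero. The algebra $\dot{\mathbf U}^{\mathfrak c}$ is the span of these sequences. An element of the limit is determined by its terms for large $d$.

**Proposition 6.1.** *Given $M$ and $\mu$, there are finitely many aperiodic $B\in\widetilde\Xi$ and nonzero $c_B\in\mathbb N[v,v^{-1}]$ such that, for $p\gg0$,*
$$M1_{\mu+2p}=\sum_Bc_B\{B+2p\},\qquad\phi\{B+2p+2\}=\{B+2p\}.$$

*Proof.* Write $M1_{\mu+2p}=\sum_Bc_B(p)\{B+2p\}$. Every $B$ that occurs has column sums $\mu$, and $h(B)$ is at most twice the length of $M$. So $B$ ranges over a finite set independent of $p$. Take $p$ so large that $B+2p\ge0$ for all these $B$. By (5.1),
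$$\sum_Bc_B(p+1)\,\phi\{B+2p+2\}=\sum_Bc_B(p)\{B+2p\}.$$
By (5.2) with $m=0$, the element $\phi\{B+2p+2\}$ contains $\{B+2p\}$. All coefficients are nonnegative, so $c_B(p)\ge c_B(p+1)$ at $v=1$. These natural numbers are therefore eventually constant.

From then on, compare the sums of all coefficients at $v=1$. Whenever $c_B(p+1)\ne0$, we must have $\phi\{B+2p+2\}=v^e\{B+2p\}$ for some $e$. Hence $c_B(p)=v^ec_B(p+1)$. Both coefficients are bar-invariant, so $e=0$. Aperiodicity follows from Theorem 5.2. ∎

Let $A\in\widetilde\Xi$ be aperiodic. By Proposition 3.3, $A$ is among the matrices obtained for $M=M_A$ and $\mu=\mathrm{co}\,A$. So there is a unique element $b_A$ of the limit whose terms are $\{A+2p\}$ for $p\gg0$. It depends only on $A$ modulo $2\mathbb Z$.

In type $A$ the same argument gives a basis of $\dot{\mathbf U}(\widehat{\mathfrak{sl}}_n)$ with terms $\{A''+p\}$ for $p\gg0$. By [SV00, Mc12], this is Lusztig's canonical basis.

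**Theorem 6.2.** *The $b_A$ form a basis of $\dot{\mathbf U}^{\mathfrak c}$. Its structure constants for multiplication and comultiplication lie in $\mathbb N[v,v^{-1}]$.*

*Proof.* The $b_A$ are independent, as their terms for large $d$ show. By Proposition 6.1, their span contains $\dot{\mathbf U}^{\mathfrak c}$. The sequence defined by $M_A$ is a nonzero multiple of $b_A$ plus terms $b_B$ with $B\prec A$. So $b_A\in\dot{\mathbf U}^{\mathfrak c}$ by induction.

A product $b_Ab_B$ is a finite combination of basis elements. By (4.1), each weight component of $\Delta(b_A)$ is a finite combination of tensors of basis elements. Evaluate these identities for large $d$, respectively large $d'$ and $d''$. The coefficients become structure constants of Schur algebras, which are positive by (d) and Proposition 4.2. ∎

## 7. Stabilization of the Schur algebras

One statement about dependence on the diagonal entries gives both the bilinear form and the algebra $\dot{\mathbf K}^{\mathfrak c}$.

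### 7.1. Dependence on the diagonal

Call a function on $\Lambda$ *exponential* if it is a finite $\mathbb Q(v)$-combination of functions $v^{l(\nu)}$, with $l\in\mathrm{Hom}(\Lambda,\mathbb Z)$. By independence of characters, it is determined by its values at large $\nu$. If these values lie in $\mathcal A$, then all its values do. Indeed, along $\nu+2p$ it satisfies a linear recurrence over $\mathcal A$ whose extreme coefficients are units.

A *family* is a map $\nu\mapsto\sum_Ag_A(\nu)[A+\nu]\in\bigoplus_d\mathbf S_d$, where the sum is finite and the $g_A$ are exponential. It is defined on all of $\Lambda$, with the convention of §5.1 on negative entries.

**Proposition 7.1.** *Products and bar conjugates of families are families. Likewise, if $\mathrm{co}\,A=\mu'\oplus\mu''$, then*
$$\Delta[A+\nu'\oplus\nu'']\cdot(1_{\mu'+\nu'}\otimes1_{\mu''+\nu''})$$
*is a finite combination of tensors $[A'+\nu']\otimes[A''+\nu'']$, with coefficients exponential in $(\nu',\nu'')$.*

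*Proof.* Inflate, and extend $\nu$ by zero. Then no node is fixed. Let $i=x+\frac12$, and let $(L,\tilde L)$ have matrix $C$. The chain $\tilde L$ filters $L_{x+1}/L_x$, with quotients of dimensions $c_{ij}$. Sorting lines by the step at which they first appear gives
$$(\mathbf e_xf)(C)=v^{1-\lambda_i}\sum_jv^{2\sum_{l<j}c_{il}}\;\frac{v^{2c_{ij}}-1}{v^2-1}\;f(C^j).\tag{7.1}$$
Here $C^j$ is obtained by moving one unit from $(i,j)$ to $(i-1,j)$, along with its translates and mirror images.

If $C\ge0$ and $C^j$ has a negative entry, then $c_{ij}=0$ and that term vanishes. So (7.1) respects our convention. By (b), $d_{A+\nu}$ is affine-linear in $\nu$, since no counted pair consists of two vectors with $i=j$. Therefore $\mathbf e_x$ takes families to families. The same count applies to $\mathbf E_x$ and $\mathbf F_x$.

In particular $M_A1_{\mathrm{co}\,A+\nu}$ is a family. We discard its terms with a negative entry at a new index, which are identically zero, and the remaining terms are inflated. By Proposition 3.3 at large $\nu$, the coefficient of $[A+\nu]$ is the constant $c_A$, and the other terms have $B\prec A$. By induction on $\preceq$,
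$$[A+\nu]=\sum_Mg_M(\nu)\,M1_{\mathrm{co}\,A+\nu}\qquad\text{for all }\nu,$$
with finitely many words $M$ and exponential $g_M$. Now multiply by $[B+\nu]$, or apply the bar involution, or apply (4.1). ∎

### 7.2. The bilinear form

The form on $\mathbf S_d$ is $\langle[A],[B]\rangle=\delta_{AB}\,v^{-2d_{A^t}}\#Y_{A^t}$. On $\dot{\mathbf U}^{\mathfrak c}$ one takes its $v^{-1}$-adic limit along each residue class of $d$ modulo $n$, and adds the results.

**Theorem 7.2.** *These limits exist, and $\langle b,b'\rangle\in\delta_{bb'}+v^{-1}\mathbb N[[v^{-1}]]$ for canonical basis elements $b,b'$.*

*Proof.* The affine paving in (b) gives $v^{-2d_{C^t}}\#Y_{C^t}\in1+v^{-1}\mathbb N[v^{-1}]$. With (d), it follows that
$$\langle\{A\},\{B\}\rangle\in\delta_{AB}+v^{-1}\mathbb N[v^{-1}].\tag{7.2}$$

Each $\mathbf e_x1_{\mu+\nu}$ is a family by its definition. So the terms of $b$ and $b'$ are values of families at $\nu=2p$. The number $\#Y_{C^t}$ is a diagonal value of $\xi_{C^t}\xi_C$, so it too is exponential in the diagonal of $C$. Hence, for large $p$, the pairing of the terms is a finite sum $\sum_m\rho_mv^{mp}$ with $\rho_m\in\mathbb Q(v)$.

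By (7.2) its degree in $v$ is bounded, so $\rho_m=0$ for $m>0$. It therefore converges to $\rho_0$, and (7.2) passes to the limit. ∎

### 7.3. The algebra $\dot{\mathbf K}^{\mathfrak c}$

Let $\dot{\mathbf K}^{\mathfrak c}$ have basis $[A]$, $A\in\widetilde\Xi$. Define its product, bar involution and comultiplication by evaluating the coefficients of Proposition 7.1 at zero. On restricting to scalar $\nu$, one sees that this is the stabilization of [BLM90, FLLLW]. The type $A$ algebra $\dot{\mathbf K}^{\mathfrak a}$ is defined in the same way. By [DF14], it is the idempotented quantum affine $\mathfrak{gl}_n$.

**Theorem 7.3.**

1. *$\dot{\mathbf K}^{\mathfrak c}$ is associative and has a bar-invariant monomial basis. It has a unique bar-invariant basis with $\{A\}\in[A]+\sum_{B\prec A}v^{-1}\mathbb Z[v^{-1}][B]$, the stably canonical basis.*
2. *Sending $[A]$ to $[A]$ for $A\in\Xi_d$, and to $0$ otherwise, is a surjective homomorphism onto $\mathbf S_d$. It sends $\{A\}$ to $\{A\}$ or $0$ accordingly.*
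3. *The comultiplication is multiplicative and coassociative on weight components. That is, $(\dot{\mathbf K}^{\mathfrak a},\dot{\mathbf K}^{\mathfrak c})$ is an idempotented quantum symmetric pair.*
4. *Let $D\subset I$ be stable under negation and translation by $n$, with at least two classes modulo $n$ outside it. The stabilization algebra for $I\setminus D$ is a subquotient of $\dot{\mathbf K}^{\mathfrak c}$, compatibly with the stably canonical bases.*

*Proof.* Associativity, the properties of the bar involution, and (3) are identities between finite sums of exponential functions. They hold for large arguments, by Sections 2 and 4, and hence at zero. Likewise the bar involution is unitriangular for $\preceq$, with coefficients in $\mathcal A$. So the stably canonical basis exists by [Lu93, 24.2.1].

For tridiagonal $G$, let $\mathbf f_G$ be the element obtained by evaluating the coefficients of the inflated family $c_G^{-1}M_G1_{\mathrm{co}\,G+\nu}$ at zero. This family is a product of divided powers, so $\mathbf f_G$ is bar-invariant, with leading term $[G]$.

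For general $A$, apply Lemma 3.2 repeatedly with $u_k=k+m$, where $m$ is the outermost nonzero diagonal. This gives tridiagonal $G_1,G_2,\dots$. Lemma 3.1 at large $\nu$ shows that $\mathbf f_{G_1}\mathbf f_{G_2}\cdots=[A]+$ lower terms. These products form the monomial basis, which proves (1).

The map in (2) is a homomorphism commuting with the bar involution, by Proposition 7.1 at $\nu=0$. The image of $\{A\}$ is bar-invariant, and it agrees with the image of $[A]$ modulo the $v^{-1}\mathbb Z[v^{-1}]$-span of the standard basis. This determines it as claimed.

For (4), take the subalgebra spanned by the $[A]$ whose row and column sums vanish on $D$. Let $J$ be spanned by those of them with a negative diagonal entry in $D$. The remaining matrices are exactly the matrices for $I\setminus D$.

Choose $\nu$ zero on $D$ and large elsewhere. The identities of Proposition 7.1 then take place in the Schur algebra for $I\setminus D$, and precisely the terms from $J$ vanish. So $J$ is a bar-stable ideal, and the quotient is the smaller stabilization algebra. The bases match by the argument for (2). ∎

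Deleting one fixed class of indices passes from $\jmath\jmath$ to $\jmath\imath$ or $\imath\jmath$, and from either of these to $\imath\imath$. Deleting the classes of $\pm1$ passes from period $n+2$ to period $n$ in type $\jmath\jmath$. These are all the subquotients in [FLLLW, Theorem F].
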